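# Sharp conditions for the local limit of nonlocal antisymmetric exchange energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoli, Di Fratta and Giorgio obtained the Dzyaloshinskii–Moriya energy as a Γ-limit of nonlocal exchange energies, assuming that the symmetric kernel dominates the antisymmetric one pointwise. We replace this assumption by necessary and sufficient conditions. The symmetric kernels are comparable to radial ones, the antisymmetric kernels are arbitrary, and the domain is any bounded Lipschitz domain. Two explicit numbers Θ and Λ govern the limit. Compactness holds for every coupling constant if and only if Θ = 0 and Λ < ∞. The expected Γ-limit holds for every coupling constant if and only if Θ = Λ = 0. For the borderline symmetric kernel of order 1/2 we identify all Γ-limits with Λ < ∞. They contain an additional surface energy.

## 1. Introduction and motivation

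Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain and let $\gamma\neq0$. For $m\in L^2(\Omega;\mathbb S^2)$ we consider $\mathcal E^\gamma_\varepsilon:=\mathcal F_\varepsilon+\gamma\mathcal H_\varepsilon$, where

$$\mathcal F_\varepsilon(m):=\iint_{\Omega\times\Omega}\rho_\varepsilon(x-y)\frac{|m(x)-m(y)|^2}{|x-y|^2}\,dx\,dy,$$

$$\mathcal H_\varepsilon(m):=\iint_{\Omega\times\Omega}\nu_\varepsilon(x-y)\cdot\frac{m(x)\times m(y)}{|x-y|}\,dx\,dy .$$

We set $\mathcal E_\varepsilon^\gamma(m)=+\infty$ unless both integrals converge absolutely, as they do for $m\in H^1$. When the kernels concentrate at the origin, the expected limit is

$$\mathcal E^\gamma(m):=\mathcal F(m)+\gamma\mathcal H(m):=\sum_{i,l}G_{il}\int_\Omega\partial_im\cdot\partial_lm+\gamma\sum_i\int_\Omega m\cdot(d_i\times\partial_im)$$

on $H^1(\Omega;\mathbb S^2)$, and $+\infty$ elsewhere. Compactness and Γ-convergence to $\mathcal E^\gamma$ are the content of [4, Theorem 2.1], under the hypothesis

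$$|\nu_\varepsilon|\le C\rho_\varepsilon. \tag{A1}$$

Our aim is to find the relation between the two kernels that this conclusion actually requires.

### 1.1. Outline

Section 2 contains the hypotheses and the results. Sufficiency is proved in Section 3 and necessity in Section 4. The surface energy is derived in Section 5.

### 1.2. Physics context: two interaction ranges

The term $\mathcal F_\varepsilon$ models Heisenberg exchange, and $\mathcal H_\varepsilon$ models the Dzyaloshinskii–Moriya interaction. The two have different microscopic origins, so it is natural to give them independent ranges $\varepsilon$ and $\delta$. For bounded, compactly supported profiles, (A1) forces these ranges to be comparable. We shall see that $\delta$ may be much smaller than $\varepsilon$, the exact threshold being $\delta\gg\varepsilon^2$.

Two mechanisms can destroy the local model. Helices of very short pitch may form in the bulk, or the magnetization may twist in a very thin layer at the boundary. The numbers Θ and Λ measure these two effects.

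### 1.3. State of the art and contributions of the present work

The pointwise limit of $\mathcal F_\varepsilon$ is due to Bourgain, Brezis and Mironescu [3]. Ponce [13, 14] proved Γ-convergence, and compactness for general radial kernels. Sharp kernel conditions are now known for symmetric energies [5, 7, 11].

The antisymmetric term was treated in [4]. Later work concerns existence of minimizers for fixed kernels [6], and homogenization when both kernels are fixed profiles dilated by the same factor [8]. The integrated form of (A1), a bound on $\int|\nu_\varepsilon|^2/\rho_\varepsilon$, is a standard sufficient condition in the theory of nonsymmetric Dirichlet forms [15]; see also [10]. We know of no earlier necessary and sufficient condition linking $\nu_\varepsilon$ to $\rho_\varepsilon$.

We give such a condition. Since (A1) is insensitive to the size of $\gamma$, the natural question is when the conclusion holds for all $\gamma$, in the spirit of infinitesimal form boundedness [12]. We also treat a fixed $\gamma$.

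Several of our tools are classical. We use Bony's paraproduct [2] as in the theory of multiplication by characteristic functions [16], and Lemma 3.1 is a variant of the comparison between $K$-functionals and moduli of continuity [9]. The logarithmic scale in Section 5 is familiar from singular perturbations involving the $H^{1/2}$ norm [1].

**Notation.** We write $\chi=\chi_\Omega$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. The outer normal is $n$, and $dS$ is surface measure. An unlabelled norm $\|\cdot\|$ is an $L^2$ norm, and matrices carry the operator norm. The spectrum of a function is the support of its Fourier transform. We denote by $\tilde m$ the Stein extension of $m$ [17, Chapter VI], multiplied by a fixed cutoff equal to one near $\overline\Omega$. The map $m\mapsto\tilde m$ is linear and bounded on $L^2$, $L^\infty$ and $H^1$. Finally,

$$h_m(z):=\int_{\Omega\cap(\Omega-z)}m(y+z)\times m(y)\,dy,\qquad\text{so that}\qquad \mathcal H_\varepsilon(m)=\int\frac{\nu_\varepsilon(z)}{|z|}\cdot h_m(z)\,dz .$$

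## 2. Statement of main results

### The symmetric kernels

For $t>0$ put

$$a_\varepsilon(t):=\int\rho_\varepsilon(z)\min\{t^2,|z|^{-2}\}\,dz .$$

We assume the following.

- **(R1)** $\rho_\varepsilon\ge0$, $\int\rho_\varepsilon=1$, and $\int_{|z|>r}\rho_\varepsilon\to0$ for every $r>0$.
- **(R2)** The limit $G:=\lim_{\varepsilon\to0}\int\rho_\varepsilon(z)\,z\otimes z\,|z|^{-2}dz$ exists.
- **(R3)** There are $\kappa>0$ and radial kernels $0\le\rho_\varepsilon^{\rm rad}\le\rho_\varepsilon$ such that $\int\rho^{\rm rad}_\varepsilon(z)\min\{t^2,|z|^{-2}\}dz\ge\kappa\,a_\varepsilon(t)$ for all $t$ and $\varepsilon$.

Condition (R3) holds for all radial kernels. It also holds for dilations of a continuous, compactly supported profile that is positive at the origin. Note that $a_\varepsilon$ is nondecreasing, $a_\varepsilon(t)/t^2$ is nonincreasing and at most $1$, and $a_\varepsilon(t)\to t^2$ locally uniformly.

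### The antisymmetric kernels

We keep the hypotheses of [4], without (A1).

- **(N1)** $\nu_\varepsilon\in L^1(\mathbb R^3;\mathbb R^3)$ is odd, $\int|\nu_\varepsilon|=1$, and $\int_{|z|>r}|\nu_\varepsilon|\to0$ for every $r>0$.
- **(N2)** The limit $D:=\lim_{\varepsilon\to0}\int\nu_\varepsilon(z)\otimes z\,|z|^{-1}dz$ exists. Its columns are $d_1,d_2,d_3$.

Both (R2) and (N2) always hold along a subsequence. Put

$$V_\varepsilon(\xi):=\int\nu_\varepsilon(z)\frac{\sin(\xi\cdot z)}{|z|}\,dz,\qquad b_\varepsilon(t):=\max_{|\xi|\le t}|V_\varepsilon(\xi)|\le t,$$

and define

$$\Theta:=\lim_{R\to\infty}\limsup_{\varepsilon\to0}\,\sup_{t\ge R}\frac{b_\varepsilon(t)}{a_\varepsilon(t)},\qquad \Lambda:=\lim_{R\to\infty}\limsup_{\varepsilon\to0}\int_R^\infty\frac{b_\varepsilon(t)^2}{a_\varepsilon(t)}\frac{dt}{t^2}.$$

The two properties under study are:

- **(C$_\gamma$)** If $\varepsilon_j\to0$ and $\sup_j\mathcal E^\gamma_{\varepsilon_j}(m_j)<\infty$, then a subsequence of $(m_j)$ converges in $L^2$ to a map in $H^1(\Omega;\mathbb S^2)$.
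- **(Γ$_\gamma$)** $\mathcal E_\varepsilon^\gamma$ Γ-converges to $\mathcal E^\gamma$ in $L^2(\Omega;\mathbb S^2)$.

**Theorem 2.1** (Compactness and Γ-convergence). *Assume (R1)–(R3) and (N1)–(N2). Then*

$$(\mathrm C_\gamma)\text{ holds for all }\gamma\ne0\iff\Theta=0\text{ and }\Lambda<\infty,$$

$$(\Gamma_\gamma)\text{ holds for all }\gamma\ne0\iff\Theta=\Lambda=0 .$$

*More precisely, there is $c_0=c_0(\Omega,\kappa)>0$ such that the following assertions hold for each $\gamma\neq0$.*

*(i) If $|\gamma|\Theta\le c_0$ and $\Lambda<\infty$, then (C$_\gamma$) holds. If moreover $\Lambda=0$, then (Γ$_\gamma$) holds.*

*(ii) If $|\gamma|\Theta>4$ or $\Lambda=\infty$, then both properties fail. There are $\varepsilon_j\to0$ and maps $m_j$ converging in $L^2$ to a constant such that $\mathcal E^\gamma_{\varepsilon_j}(m_j)\to-\infty$.*

*(iii) If $\Lambda>0$, and either $\Theta=0$ or $\partial\Omega$ is of class $C^1$, then (Γ$_\gamma$) fails.*

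The two equivalences follow at once from (i)–(iii). Under (A1), the Cauchy–Schwarz inequality gives $b_\varepsilon^2\le Ca_\varepsilon$, so $\Theta=\Lambda=0$. Remark 3.3 gives a version of the sufficiency part without (R3), which contains [4, Theorem 2.1] in full.

**Corollary 2.2** (When no link between the kernels is needed). *Assume (R1)–(R3). Properties (C$_\gamma$) and (Γ$_\gamma$) hold for all $\gamma\ne0$ and all families satisfying (N1)–(N2) if and only if*

$$\lim_{R\to\infty}\limsup_{\varepsilon\to0}\int_R^\infty\frac{dt}{a_\varepsilon(t)}=0 .$$

**Corollary 2.3** (Two interaction ranges). *Let $\rho_\varepsilon=\varepsilon^{-3}\rho(\cdot/\varepsilon)$, where $\rho=c_s|z|^{-1-2s}\chi_{B_1}$ has unit mass and $s<1$. Let $\nu_\varepsilon=\delta^{-3}\nu(\cdot/\delta)$ with $\delta=\delta(\varepsilon)\le\varepsilon/2$. Suppose that $\nu$ is odd, bounded and compactly supported, with $\int|\nu|=1$ and $D\ne0$. Then (C$_\gamma$) and (Γ$_\gamma$) hold for all $\gamma\neq0$ if and only if the following condition is met.*

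| Order | Condition |
|---|---|
| $s<0$ | $\varepsilon^2/\delta\to0$ |
| $s=0$ | $\varepsilon^2/(\delta\log(\varepsilon/\delta))\to0$ |
| $0<s<1/2$ | $\varepsilon^{2-2s}/\delta^{1-2s}\to0$ |
| $s=1/2$ | $\varepsilon\log(1/\delta)\to0$ |
| $1/2<s<1$ | none |

*If $\partial\Omega$ is $C^1$, the condition is also necessary for (Γ$_\gamma$) at any single $\gamma\ne0$.*

At $s=1/2$ compactness can persist while the limit changes. We describe this for arbitrary antisymmetric kernels. For $\tau\ge0$ set

$$r(\tau):=\varepsilon e^{-\tau/\varepsilon},\qquad M_\varepsilon(\tau):=\int_{|z|<r(\tau)}\nu_\varepsilon(z)\otimes\frac z{|z|}\,dz .$$

For $p,n\in\mathbb S^2$ define

$$\psi_\varepsilon(p,n):=\inf_g\int_0^\infty\Big(\frac{\pi^2}6|g'|^2+\gamma\,M_\varepsilon(\tau)n\cdot(g'\times g)\Big)d\tau ,$$

where $g:[0,\infty)\to\mathbb S^2$ ranges over the paths with $g'\in L^2$ and $g(0)=p$.

**Theorem 2.4** (Surface energy). *Let $\rho_\varepsilon(z)=(4\pi\varepsilon|z|^2)^{-1}\chi_{B_\varepsilon}(z)$ and assume (N1)–(N2). Then $\Theta=0$, and $\Lambda$ is comparable to $\limsup_{\varepsilon\to0}\|M_\varepsilon\|^2$.*

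*If $\Lambda<\infty$, every sequence $\varepsilon\to0$ has a subsequence along which $\psi_\varepsilon$ converges uniformly to some $\psi$. Along any such subsequence, $\mathcal E_\varepsilon^\gamma$ Γ-converges in $L^2(\Omega;\mathbb S^2)$ to*

$$\frac13\int_\Omega|\nabla m|^2+\gamma\sum_i\int_\Omega m\cdot(d_i\times\partial_im)+\int_{\partial\Omega}\psi(m,n)\,dS$$

*on $H^1(\Omega;\mathbb S^2)$, and to $+\infty$ elsewhere.*

**Remark 2.5** (An easy-plane anisotropy). In Corollary 2.3 take $s=1/2$ and $\varepsilon\log(1/\delta)\to L\in(0,\infty)$. Then $M_\varepsilon\to D\chi_{(0,L)}$ in $L^2$, and $\psi$ is given by the same minimum problem with this coefficient. Completing the square gives

$$\psi(p,n)\ge-\frac{3\gamma^2L}{2\pi^2}|Dn|^2,$$

with equality exactly when $p\perp Dn$.

**Remark 2.6** (Scope). When $0<\Theta<\infty$, Theorem 2.1 leaves the range $c_0<|\gamma|\Theta\le4$ partly undecided. When $0<\Lambda<\infty$, we identify the Γ-limit only for the symmetric kernel of Theorem 2.4.

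Some isotropy such as (R3) is needed. Spread half of $\rho_\varepsilon$ uniformly on $B_\varepsilon$ and half on the balls $B_{\varepsilon^6}(\pm\varepsilon^3e_1)$. Let $\nu_\varepsilon$ be a constant multiple of $\pm e_3$ on $B_{\varepsilon^6}(\pm\varepsilon^3e_2)$. Then $b_\varepsilon^2\le Ca_\varepsilon$, so $\Theta=\Lambda=0$. Yet the helix $(\cos(x_2/\varepsilon^3),\sin(x_2/\varepsilon^3),0)$ has $\mathcal F_\varepsilon\le C\varepsilon^{-2}$ and $\mathcal H_\varepsilon\le-c\varepsilon^{-3}$.

We use two known facts, neither of which requires (A1). Both hold for $m\in H^1(\Omega;\mathbb R^3)$.

- **(K1)** $\mathcal F_\varepsilon(m)\to\mathcal F(m)$ [13, Theorem 1], and $\mathcal H_\varepsilon(m)\to\mathcal H(m)$ [4, Theorem 2.3].
- **(K2)** If $m_\varepsilon\to m$ in $L^2(\Omega;\mathbb R^3)$, then $\liminf\mathcal F_\varepsilon(m_\varepsilon)\ge\mathcal F(m)$ [13, Lemma 8].

## 3. Compactness and Γ-convergence (proof of Theorem 2.1(i))

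**Lemma 3.1.** *There is $C=C(\Omega,\kappa)$ such that, for all $m\in L^2(\Omega;\mathbb R^3)$,*

$$\int a_\varepsilon(|\xi|)\,|\widehat{\tilde m}(\xi)|^2d\xi\le C\big(\mathcal F_\varepsilon(m)+\|m\|^2\big).$$

*Proof.* Put $Y(r):=\int_{\mathbb S^2}\int_{\Omega\cap(\Omega-r\sigma)}|m(x+r\sigma)-m(x)|^2dx\,d\sigma$. By the cone property there are $r_0\in(0,1)$, a finite open cover $(U_i)$ of $\overline\Omega$, and open spherical caps $\Sigma_i$ such that

$$x+r\sigma\in\Omega,\quad x+r(\sigma+\sigma')\in\Omega\qquad\text{for }x\in U_i\cap\Omega,\ \sigma,\sigma'\in\Sigma_i,\ r\le r_0 .$$

The map $(\sigma,\sigma')\mapsto\sigma+\sigma'$ is a submersion wherever $\sigma\ne\pm\sigma'$. Hence the image of surface measure on $\Sigma_i\times\Sigma_i$ dominates a multiple of Lebesgue measure on some ball $B^i\subset\Sigma_i+\Sigma_i$. By the triangle inequality,

$$\int_{B^i}\int_{U_i\cap\Omega}|m(x+rw)-m(x)|^2dx\,dw\le CY(r).$$

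Choose $\eta_i\in C_c^\infty(B^i)$ with integral one, and set $v_i(x):=\int\eta_i(w)m(x+rw)\,dw$. Since $\int\nabla\eta_i=0$, we have $\|v_i-m\|^2+r^2\|\nabla v_i\|^2\le CY(r)$ on $U_i\cap\Omega$. A partition of unity then gives $v\in H^1(\Omega)$ with

$$\|v-m\|^2+r^2\|v\|_{H^1}^2\le C\big(Y(r)+r^2\|m\|^2\big).$$

Extending $v$ and $m-v$, we obtain

$$\int\min\{|\xi|^2,r^{-2}\}|\widehat{\tilde m}|^2d\xi\le C\big(r^{-2}Y(r)+\|m\|^2\big).$$

For $r>r_0$ this inequality is trivial. Take $r=|z|$, integrate against $\rho_\varepsilon^{\rm rad}(z)\,dz$, and use (R3). ∎

### Dyadic quantities

We suppress the dependence on $\varepsilon$. For $k\ge0$ put

$$a_k:=a_\varepsilon(2^k),\qquad b_k:=b_\varepsilon(2^{k+1}),\qquad\theta_k:=\frac{b_k}{a_k},\qquad\lambda_k:=\frac{b_k}{(2^ka_k)^{1/2}} .$$

For $j\le k$ we have $a_j\le a_k\le4^{k-j}a_j$. By monotonicity,

$$\Theta\le\lim_{K}\limsup_{\varepsilon}\sup_{k\ge K}\theta_k\le4\Theta,\qquad\Lambda\le\lim_K\limsup_\varepsilon\sum_{k\ge K}\lambda_k^2\le C\Lambda. \tag{3.1}$$

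We also set

$$M_k:=\int_{|z|<2^{-k}}\nu_\varepsilon(z)\otimes\frac z{|z|}\,dz,\qquad\beta_k:=\int|\nu_\varepsilon(z)|\min\{2^k|z|,(2^k|z|)^{-1}\}^{1/4}dz .$$

Splitting the integral at $|z|=2^{-k}$ shows that $|V_\varepsilon(\xi)-M_k\xi|\le C2^k\beta_k$ for $|\xi|\le2^{k+1}$. Thus $V_\varepsilon$ is linear at each scale up to a summable error:

$$\big|2^{-k-1}b_k-|M_k|\big|\le C\beta_k,\qquad\sum_k\beta_k\le C. \tag{3.2}$$

Fix a radial $\Phi\in C_c^\infty(B_2;[0,1])$ with $\Phi=1$ on $B_1$. Let $S_k$ be the Fourier multiplier $\Phi(2^{-k}\xi)$. Put $\Delta_0=S_0$ and $\Delta_k=S_k-S_{k-1}$ for $k\ge1$, with symbol $\varphi_k$ and convolution kernel $\Psi_k$. Let $\Pi_k$ be the orthogonal projection onto the frequencies $2^{k-1}<|\xi|<2^{k+1}$. Define

$$c_k(m):=\sum_{j\ge0}2^{-|j-k|/4}a_j^{1/2}\|\Delta_j\tilde m\|.$$

Lemma 3.1 and Young's inequality give

$$\sum_kc_k(m)^2\le C\big(\mathcal F_\varepsilon(m)+\|m\|^2\big). \tag{3.3}$$

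The dyadic pieces of the antisymmetric kernel are

$$K_k(x):=\frac12\int\frac{\nu_\varepsilon(z)}{|z|}\big(\Psi_k(x-z)-\Psi_k(x+z)\big)dz .$$

They define the forms

$$H_k(u,v):=\iint K_k(x-y)\cdot\big(u(x)\times v(y)\big)\,dx\,dy=i\int\varphi_kV_\varepsilon\cdot(\hat u\times\bar{\hat v})\,d\xi ,$$

and we write $H_k(m):=H_k(\chi\tilde m,\chi\tilde m)$. We will need the bound

$$\int|K_k(x)|(2^k|x|)^{3/4}dx\le C2^k(|M_k|+\beta_k)\le C(b_k+2^k\beta_k). \tag{3.4}$$

To see this, note that for $|z|<2^{-k}$ the function $\frac12(\Psi_k(\cdot-z)-\Psi_k(\cdot+z))$ equals $-z\cdot\nabla\Psi_k$ up to an error of weighted $L^1$ norm at most $C(2^k|z|)^2$. For $|z|\ge2^{-k}$ its weighted norm is at most $C(2^k|z|)^{3/4}$.

**Proposition 3.2.** *Let $m\in L^2(\Omega;\mathbb S^2)$ satisfy $\mathcal E^\gamma_\varepsilon(m)<\infty$, and write $c_k=c_k(m)$. For $k\ge3$,*

$$|H_k(m)|\le C\big(\theta_kc_k^2+\lambda_kc_k+(\beta_k\lambda_kc_k)^{1/2}\big). \tag{3.5}$$

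*If $\sup_k\theta_k<\infty$ and $\sum_k\lambda_k^2<\infty$, then $\mathcal H_\varepsilon(m)=\sum_{k\ge0}H_k(m)$.*

*Proof.* **Step 1. The characteristic function.** Let $\chi_k:=(S_{k+2}-S_{k-3})\chi$. The kernel of this multiplier has mean zero and decays rapidly, so $|\chi_k|\le C(1+2^kd)^{-2}$. Since $\Omega$ is bounded and Lipschitz,

$$|\{d<s\}|\le C(s+s^3),\qquad|\{d<s\}\cap B_r(x)|\le Csr^2 .$$

It follows that $\|\chi_k\|^2\le C2^{-k}$ and $\int_{B_r(x)}\chi_k^2\le C2^{-k}r^2$.

Suppose that $v$ has spectrum in $\{|\xi|\le2^{j+1}\}$. Then $|v|^2\le C|v|^2*|\eta_j|$, where $\eta_j$ is the kernel of $S_{j+1}$. The estimate on balls gives $\chi_k^2*|\eta_j|\le C2^{j-k}$. Therefore

$$\|\chi_kv\|\le C2^{(j-k)/2}\|v\|. \tag{3.6}$$

Moreover, by adding spectra,

$$\Pi_k(\chi v)=\Pi_k(\chi_kv)\quad\text{if $v$ has spectrum in }\{|\xi|\le2^{k-2}\}. \tag{3.7}$$

**Step 2. Proof of (3.5).** Put $f_k:=S_{k-3}\tilde m$, so that $\|f_k\|_\infty\le C$. By (3.7),

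$$\Pi_k(\chi\tilde m)=\Pi_k(\chi_kf_k)+w_k,\qquad w_k:=\sum_{j\ge k-2}\Pi_k(\chi\Delta_j\tilde m).$$

If $j\ge k+3$ and $v=\Pi_kv$, then (3.7) and (3.6) yield

$$\Big|\int\chi\,\Delta_j\tilde m\cdot v\Big|=\Big|\int\Delta_j\tilde m\cdot\chi_jv\Big|\le C2^{(k-j)/2}\|\Delta_j\tilde m\|\,\|v\| .$$

The same bound is trivial for $|j-k|\le2$. Hence $\|w_k\|\le Ca_k^{-1/2}c_k$.

Set $X_k:=|H_k(\chi_kf_k,\chi_kf_k)|$. Since $|H_k(u,v)|\le Cb_k\|\Pi_ku\|\|\Pi_kv\|$, we get

$$|H_k(m)|\le X_k+C\lambda_kc_k+C\theta_kc_k^2,\qquad X_k\le C2^{-k}b_k. \tag{3.8}$$

A second bound on $X_k$ comes from antisymmetry. By (3.6) and $a_j^{-1/2}\le2^{k-j}a_k^{-1/2}$,

$$\|\chi_k(f_k(\cdot+z)-f_k)\|\le C\sum_{j\le k-3}2^{(j-k)/2}(2^j|z|)^{3/4}\|\Delta_j\tilde m\|\le C(2^k|z|)^{3/4}a_k^{-1/2}c_k .$$

Now $f_k(y+z)\times f_k(y)=(f_k(y+z)-f_k(y))\times f_k(y)$. The Cauchy–Schwarz inequality in $y$ and (3.4) therefore give

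$$X_k\le C(b_k+2^k\beta_k)(2^ka_k)^{-1/2}c_k=C\lambda_kc_k+C\beta_k(2^k/a_k)^{1/2}c_k .$$

The geometric mean of $\beta_k(2^k/a_k)^{1/2}c_k$ and $2^{-k}b_k$ is $(\beta_k\lambda_kc_k)^{1/2}$. Together with (3.8), this proves (3.5). The argument applies to any odd integrable kernel.

**Step 3. Summation.** If $\nu_\varepsilon/|z|\in L^1$, the identity $\mathcal H_\varepsilon=\sum H_k$ is Plancherel's theorem.

In general, take a real even Schwartz function $\vartheta$ with $\vartheta(0)=1$ and spectrum in $B_1$. Put $\nu^N:=\nu_\varepsilon\vartheta(2^N\cdot)$, and mark the associated quantities with a superscript $N$. The identity holds for the kernel $\nu_\varepsilon-\nu^N$, whose energy tends to $\mathcal H_\varepsilon(m)$ by absolute convergence. It remains to show that $\sum_kH_k^N(m)\to0$ along some sequence $N\to\infty$. Each term tends to zero, because $\|\nu^N\|_{L^1}\to0$.

The symbol $V^N$ is the convolution of $V_\varepsilon$ with $2^{-3N}\eta(2^{-N}\cdot)$ for a fixed $\eta\in C_c^\infty(B_1)$. Hence $b_k^N\le Cb_{k+1}$ for $k\ge N$. Also, $V^N(0)=0$ and $|\nabla V^N|\le C2^{-N}b_N$ on $B_{2^N}$. Hence $b^N_k\le C2^{k-N}b_N$ for $k<N$.

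Fix $k_0\ge3$ with $b_{k_0}>0$. By dominated convergence $2^{-k}b_k\to0$. So there are arbitrarily large $N$ with $2^{-N}b_N\le2^{-k}b_k$ for all $k_0\le k\le N$. For these $N$ and all $k\ge k_0$ we have $b_k^N\le Cb_{k+1}$ and $\beta_k^N\le C\beta_k$. Thus (3.5) gives a summable majorant of $H_k^N(m)$ that is independent of $N$, and the claim follows. ∎

**Proof of Theorem 2.1(i).** Put $E_K(m):=\sum_{k\ge K}c_k(m)^2$ and $P_K:=\sum_{k\ge K}\lambda_k^2$. By (3.2) and (3.5), for $K\ge3$,

$$\sum_{k\ge K}|H_k(m)|\le C\Big(E_K(m)\sup_{k\ge K}\theta_k+(P_KE_K(m))^{1/2}+(P_KE_K(m))^{1/4}\Big). \tag{3.9}$$

For the low frequencies we use $b_k\le2^{k+1}$, which gives

$$|H_k(m)|\le C2^k,\qquad|H_k(m)-H_k(m')|\le C2^k\|m-m'\|. \tag{3.10}$$

**Compactness.** Let $c_0$ be small and fix $K$ large. By (3.1), (3.3), (3.9), (3.10) and Young's inequality,

$$\mathcal E_\varepsilon^\gamma\ge\tfrac12\mathcal F_\varepsilon-C\qquad\text{for all small }\varepsilon. \tag{3.11}$$

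For a sequence as in (C$_\gamma$), Lemma 3.1 now gives $\limsup_j\int_{|\xi|>R}|\widehat{\tilde m_j}|^2\le CR^{-2}$. The $\tilde m_j$ are supported in a fixed ball, so they are precompact in $L^2$. Any limit is $\mathbb S^2$-valued in $\Omega$. It belongs to $H^1$ because $a_\varepsilon(t)\to t^2$ locally uniformly.

**Γ-convergence.** Let $\Lambda=0$. By (K1), constant sequences are recovery sequences.

For the lower bound, let $m_\varepsilon\to m$ along a sequence with energies bounded above. Then $m\in H^1$. By (3.11) and (K2) we may assume that $\mathcal F_\varepsilon(m_\varepsilon)\to\mathcal F(m)+X$ with $0\le X<\infty$. The parallelogram identity, (K1), and (K2) applied to $m_\varepsilon+m$ give

$$\limsup\mathcal F_\varepsilon(m_\varepsilon-m)\le2X .$$

Since $a_j\le4^j$ and $m\in H^1$, we have $E_K(m)\to0$ as $K\to\infty$, uniformly in $\varepsilon$. Each $c_k$ is a seminorm, so (3.3) yields $\lim_K\limsup_\varepsilon E_K(m_\varepsilon)\le CX$. By (3.9) and (3.10),

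$$\limsup|\mathcal H_\varepsilon(m_\varepsilon)-\mathcal H_\varepsilon(m)|\le C\Theta X .$$

Hence $\liminf\mathcal E^\gamma_\varepsilon(m_\varepsilon)\ge\mathcal E^\gamma(m)+(1-C|\gamma|\Theta)X$. This is at least $\mathcal E^\gamma(m)$ if $c_0$ is small. ∎

**Remark 3.3** (Sufficiency without (R3)). Replace (R3) by $\int\rho_\varepsilon^{\rm rad}\ge\kappa$, as in [4]. Suppose that $\nu_\varepsilon=\nu'_\varepsilon+\nu''_\varepsilon$ with odd summands, that $\int|\nu_\varepsilon'|^2/\rho_\varepsilon\le C$, and that $\Theta=\Lambda=0$ for the pair $(\rho^{\rm rad}_\varepsilon,\nu''_\varepsilon)$. Then (C$_\gamma$) and (Γ$_\gamma$) hold for all $\gamma\neq0$.

Indeed, the proof above handles $\nu''_\varepsilon$, now with $\liminf a_\varepsilon(t)\ge\kappa t^2$. The contribution of $\nu_\varepsilon'$ is $\mathcal B(m,m)$, where

$$\mathcal B(u,v):=\iint_{\Omega\times\Omega}\frac{\nu_\varepsilon'(x-y)}{|x-y|}\cdot\big((u(x)-u(y))\times v(y)\big)\,dx\,dy .$$

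We have $|\mathcal B(u,v)|\le C\mathcal F_\varepsilon(u)^{1/2}\|v\|$, so (3.11) is preserved. For $v\in C_c^\infty(\Omega)$, moving the difference onto $v$ gives $|\mathcal B(u,v)|\le C_v\|u\|$. By density, both $\mathcal B(m_\varepsilon,m_\varepsilon-m)$ and $\mathcal B(m_\varepsilon-m,m)$ tend to zero whenever $m_\varepsilon\to m\in H^1$ with $\mathcal F_\varepsilon(m_\varepsilon)$ bounded.

## 4. Helices and boundary twists (proofs of Theorem 2.1(ii)–(iii) and of the corollaries)

For a scalar Lipschitz function $\phi$ put

$$L_\phi(z):=\int_{\Omega\cap(\Omega-z)}\big(\phi(y+z)-\phi(y)\big)dy,\qquad\ell(\phi):=\int\frac{\nu_\varepsilon(z)}{|z|}L_\phi(z)\,dz\in\mathbb R^3 .$$

We call $\phi$ a *$(k,T)$-bump* if $|\phi|+2^{-k}|\nabla\phi|\le T\chi_{\{d\le T2^{-k}\}}$ a.e. in $\mathbb R^3$. We call the index $k$ *$\eta$-active* if $b_k\ge\eta2^k\beta_k$.

**Lemma 4.1.** *There is $\eta_0=\eta_0(\Omega)>0$ with the following property. Suppose that $\eta=\eta_0$, or that $\partial\Omega$ is $C^1$ and $\eta>0$ is arbitrary. Then there is $T=T(\eta,\Omega)$ such that, for every $\varepsilon$ and every $\eta$-active $k\ge T$, some $(k,T)$-bump satisfies $|\ell(\phi)|\ge2^{-k}b_k$.*

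*Proof.* **Step 1. Rescaling.** For a $(k,T)$-bump, the function $F=F_\phi$ defined by $F_\phi(w):=2^kL_\phi(2^{-k}w)$ satisfies

$$|F(w)|\le C_T,\qquad|F(w)-\nabla F(0)\cdot w|\le C_T|w|^2, \tag{4.1}$$

with $\nabla F_\phi(0)=\int_{\partial\Omega}\phi\,n\,dS$. The first bound follows from $\|\phi\|_{L^1}\le C_T2^{-k}$. For the second, write

$$L_\phi(z)=\int_0^1\int_{(\Omega\cap(\Omega-z))+sz}z\cdot\nabla\phi\,dy\,ds ,$$

and note that the inner domain differs from $\Omega$ by a set of measure at most $C|z|$.

For functions satisfying (4.1), define

$$\|F\|_*:=|\nabla F(0)|+\sup_{0<|w|<1}\frac{|F(w)-\nabla F(0)\cdot w|}{|w|^{5/4}}+\sup_{|w|\ge1}\frac{|F(w)|}{|w|^{3/4}},$$

$$\ell_k[F]:=\int\nu_\varepsilon(z)\frac{F(2^kz)}{2^k|z|}\,dz .$$

Then $\ell(\phi)=\ell_k[F_\phi]$, and

$$|\ell_k[F]-M_k\nabla F(0)|\le\beta_k\|F\|_* . \tag{4.2}$$

For a sequence satisfying (4.1) with a fixed constant, locally uniform convergence implies convergence of the gradients at $0$, and hence convergence in $\|\cdot\|_*$.

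**Step 2. Lipschitz domains.** Choose a unit vector $v$ with $|M_kv|=|M_k|$, and put $\phi(x):=|\Omega|^{-1}(v\cdot x)(1-2^kd(x))_+$. The divergence theorem gives $\int_{\partial\Omega}\phi n\,dS=v$. By (4.2) and (3.2),

$$|\ell(\phi)|\ge2^{-k-1}b_k-C\beta_k .$$

If $\eta_0$ is large, this is at least $2^{-k-2}b_k$ for active $k$. Take $4\phi$.

**Step 3. $C^1$ domains.** For active $k$ we have $|M_k|+\beta_k\le C_\eta2^{-k}b_k$. The functions $F^q(w):=\sin(q\cdot w)$ satisfy $\max_{|q|\le2}|\ell_k[F^q]|=2^{-k}b_k$. By (4.2), it suffices to find bumps with $\|F_\phi-F^q\|_*\le1/(2C_\eta)$ and then double them. The map $q\mapsto F^q$ is continuous in $\|\cdot\|_*$, so we need only approximate finitely many $F^q$, to a prescribed accuracy.

Write $q=\omega\sigma$ with $\omega\ge0$ and $\sigma\in\mathbb S^2$. Choose $x_0\in\partial\Omega$ maximizing $x\cdot\sigma$, so that $n(x_0)=\sigma$. For small $\alpha>0$ take $0\le\zeta\in C_c^\infty(B_\alpha(x_0))$ with $\int_{\partial\Omega}\zeta\,dS=1$. Put

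$$\vartheta(s):=\sin(\omega s)\Phi(\alpha se_1),\qquad\phi:=\zeta\,\vartheta'(2^kd).$$

These are $(k,T)$-bumps with $T$ independent of $k$. Since $L_\phi(z)=\int_{\Omega\setminus(\Omega-z)}\phi-\int_{\Omega\setminus(\Omega+z)}\phi$, integration in $C^1$ graph coordinates gives

$$F_\phi(w)\longrightarrow\int_{\partial\Omega}\zeta\,\vartheta(w\cdot n)\,dS\qquad\text{locally uniformly as }k\to\infty .$$

As $\alpha\to0$, the right-hand side stays bounded in $C^2$ and converges locally uniformly to $F^q$. By Step 1, both limits hold in $\|\cdot\|_*$. Choose first $\alpha$ small and then $k$ large. ∎

**Proof of Theorem 2.1(ii)–(iii).**

**Step 1. The case $|\gamma|\Theta>4$.** Choose $\varepsilon_j\to0$ and $t_j\to\infty$ such that

$$\liminf|\gamma|\,b_{\varepsilon_j}(t_j)/A_j>4,\qquad A_j:=a_{\varepsilon_j}(t_j).$$

Note that $A_j\to\infty$. Choose $|\xi_j|\le t_j$ and a positively oriented orthonormal basis $(e',e'',e)$, depending on $j$, with $\gamma V_{\varepsilon_j}(\xi_j)\cdot e=|\gamma|b_{\varepsilon_j}(t_j)$. Then $|\xi_j|\ge b_{\varepsilon_j}(t_j)\to\infty$.

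Fix a nonzero $\zeta\in C_c^\infty(\Omega;[0,1])$. For $0<\alpha\le1/2$ put

$$m_j:=\sqrt{1-\alpha^2\zeta^2}\,e+\alpha\zeta\big(\cos(\xi_j\cdot x)e'+\sin(\xi_j\cdot x)e''\big)=:p+w .$$

We have $|m_j(y+z)-m_j(y)|\le2\alpha\zeta(y)\min\{t_j|z|,1\}+C|z|$. Therefore

$$\mathcal F_{\varepsilon_j}(m_j)^{1/2}\le2\alpha\|\zeta\|A_j^{1/2}+C .$$

For $|z|<\operatorname{dist}(\operatorname{supp}\zeta,\partial\Omega)$, the mixed terms in $h_{m_j}(z)$ add up to $\int w(y)\times(p(y-z)-p(y+z))\,dy=O(|z|)$. Consequently, uniformly in $j$ and $\alpha$,

$$h_{m_j}(z)=-\alpha^2\|\zeta\|^2\sin(\xi_j\cdot z)\,e+O(|z|).$$

For larger $|z|$ this formula is trivial. If $\alpha^2A_j\to\infty$, it follows that

$$\mathcal E^\gamma_{\varepsilon_j}(m_j)\le\alpha^2\|\zeta\|^2\big((4+o(1))A_j-|\gamma|b_{\varepsilon_j}(t_j)\big)\to-\infty .$$

For $\alpha=1/2$ no subsequence converges strongly. For $\alpha=A_j^{-1/4}$ a subsequence converges to a constant. So both properties fail.

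**Step 2. Selection of scales.** In the remaining cases $\Theta<\infty$ and $\Lambda>0$. An index that is not $\eta$-active satisfies

$$\lambda_k^2=\theta_k2^{-k}b_k\le\eta\theta_k\beta_k .$$

By (3.2), such indices contribute at most $C\eta\Theta$ to the second limit in (3.1). If $\Theta=0$ or $\Lambda=\infty$, take $\eta=\eta_0$. Otherwise $\partial\Omega$ is $C^1$, and we take $\eta$ so small that $C\eta\Theta\le\Lambda/2$.

We obtain $\varepsilon_j\to0$ and finite sets $I_j$ of active indices with

$$\min I_j\to\infty,\qquad\max_{I_j}\theta_k\le4\Theta+1,\qquad\liminf_j\sum_{I_j}\lambda_k^2\ge\Lambda/2 .$$

Apply Lemma 4.1, and sort the indices according to the largest coordinate of $\ell(\phi)$. Pass to a subsequence and to subsets, still called $I_j$, carrying at least a third of the sum. After rescaling, we have $(k,2T)$-bumps $\phi_k$ and one coordinate direction, say $e_3$, such that

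$$e_3\cdot\ell(\phi_k)=2^{-k}b_k\quad(k\in I_j),\qquad\liminf_j Q_j\ge\Lambda/6,\qquad Q_j:=\sum_{I_j}\lambda_k^2 .$$

**Step 3. The boundary twist.** Put $\phi:=s\sum_{I_j}\theta_k\phi_k$ and $m_j:=(\cos\phi,\sin\phi,0)$. Then $m_j\to e_1$ in $L^2$, and $e_3\cdot\ell(\phi)=sQ_j$.

The supports of $\phi_k$ and $\phi_l$ meet in a set of measure at most $C2^{-(k+l)/2}2^{-|k-l|/2}$. Estimate the terms with $2^k|z|\le1$ through their gradients and the others directly. Young's inequality for sequences gives

$$\|\phi(\cdot+z)-\phi\|^2\le Cs^2\sum_{I_j}\theta_k^22^{-k}\min\{1,4^k|z|^2\}. \tag{4.3}$$

Therefore $\mathcal F_{\varepsilon_j}(m_j)\le Cs^2\sum\theta_k^22^{-k}a_k=Cs^2Q_j$.

Next, $m_j(y+z)\times m_j(y)=-\sin(\phi(y+z)-\phi(y))e_3$, and $|\sin t-t|\le t^2$. By (4.3),

$$|\mathcal H_{\varepsilon_j}(m_j)+sQ_j|\le Cs^2\sum_{I_j}\theta_k^2\beta_k\le Cs^2Q_j .$$

In the last step we used that $\theta_k$ is bounded and that $\theta_k\beta_k\le\lambda_k^2/\eta$ for active $k$.

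Thus $\mathcal E^\gamma_{\varepsilon_j}(m_j)\le(Cs^2-\gamma s)Q_j\le-cQ_j$ for a small fixed $s$ with the sign of $\gamma$. Since $\mathcal E^\gamma(e_1)=0$, property (Γ$_\gamma$) fails.

If $\Lambda=\infty$, the energies tend to $-\infty$. They still do so if we replace $\phi$ by $\phi+Q_j^{1/4}x_1$ and decrease $|s|$ if necessary. Indeed, the bound on $\mathcal F_{\varepsilon_j}$ becomes $2Cs^2Q_j+CQ_j^{1/2}$, and $\mathcal H_{\varepsilon_j}$ changes by $O(Q_j^{1/4})$. The new maps converge weakly to $0$, so (C$_\gamma$) fails. ∎

**Proofs of Corollaries 2.2 and 2.3.** We have $b_\varepsilon(t)\le t$ and $t/a_\varepsilon(t)\le2\int_{t/2}^tds/a_\varepsilon(s)$. So the condition of Corollary 2.2 implies $\Theta=\Lambda=0$.

Now let $\nu_\varepsilon$ be as in Corollary 2.3. Then $b_\varepsilon(t)\asymp\min\{t,1/\delta\}$, because $D\ne0$ and $\nu/|z|\in L^1$. The monotonicity of $a_\varepsilon$ gives

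$$\Lambda\asymp\lim_{R\to\infty}\limsup_{\varepsilon\to0}\int_R^{1/\delta}\frac{dt}{a_\varepsilon(t)},\qquad\Theta\le C\Lambda .$$

If the condition of Corollary 2.2 fails, a sufficiently small $\delta(\varepsilon)$ makes $\Lambda>0$. This proves that corollary.

In Corollary 2.3 we have $a_\varepsilon(t)=\varepsilon^{-2}a(\varepsilon t)$ for a fixed function $a$, with $a(t)=t^2$ for $t\le1$. Hence $\Lambda\asymp\limsup\varepsilon\int_1^{\varepsilon/\delta}dt/a(t)$. For $t\ge1$, the function $a(t)$ is comparable to $1$, $1+\log t$, or $t^{2s}$, according as $s<0$, $s=0$, or $s>0$. The table follows. ∎

## 5. The surface energy (proof of Theorem 2.4)

Here

$$a_\varepsilon(t)=\frac1\varepsilon\int_0^\varepsilon\min\{t^2,r^{-2}\}\,dr\asymp\min\{t^2,t/\varepsilon\},$$

so $\Theta=0$. If $2^k\le1/\varepsilon$, then $\lambda_k^2\le C2^{-k}$. Otherwise $\lambda_k^2\asymp\varepsilon(2^{-k}b_k)^2$. The condition $2^{-k-1}\le r(\tau)\le2^{-k}$ defines a $\tau$-interval of length $\varepsilon\log2$, on which $|M_\varepsilon(\tau)-M_k|\le C\beta_k$. Thus (3.1) and (3.2) give $\Lambda\asymp\limsup\|M_\varepsilon\|^2$.

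From now on $\Lambda<\infty$ and $\varepsilon$ is small, so that $\|M_\varepsilon\|\le C$.

**Step 1. The one-dimensional problem.** Write $J(g):=\int_0^\infty M_\varepsilon n\cdot(g'\times g)\,d\tau$. The function $M_\varepsilon$ vanishes at infinity and has total variation at most $1$. For uniformly bounded paths in $\mathbb R^3$, an integration by parts gives

$$|J(g_1)-J(g_2)|\le C\|g_1-g_2\|_\infty\big(1+\|g_1'\|+\|g_2'\|\big). \tag{5.1}$$

We will combine this with $\|w\|^2_\infty\le2\|w\|\|w'\|$.

Paths that are optimal for $\psi_\varepsilon$ up to an error $1$ satisfy $\|g'\|\le C$. Every admissible path can be written as $g=Qp$, where $Q(\tau)$ is the rotation with angular velocity $g\times g'$ and $Q(0)=I$. For another initial point $q$, the path $Qq$ has speed at most $|g'|$ and stays within $|p-q|$ of $g$. By (5.1) and the linearity of $J$ in $n$, the functions $\psi_\varepsilon$ are uniformly bounded and uniformly Lipschitz. We pass to a subsequence along which $\psi_\varepsilon\to\psi$ uniformly.

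**Step 2. The antisymmetric energy.** Let $m_\varepsilon\to m$ in $L^2(\Omega;\mathbb S^2)$, with $\mathcal E_\varepsilon^\gamma(m_\varepsilon)<\infty$ and $\mathcal F_\varepsilon(m_\varepsilon)\le C$. Put $u:=\tilde m_\varepsilon$, and let $u^r$ have Fourier transform $\Phi(r\xi)\hat u$. Set

$$N(r)^2:=\frac1r\int\min\{1,r^2|\xi|^2\}|\hat u|^2d\xi .$$

Lemma 3.1 and Plancherel's theorem give

$$\int_0^\varepsilon N(r)^2\frac{dr}r\le C\varepsilon,\qquad N(r)^2\le C\max\{r,\varepsilon\}, \tag{5.2}$$

$$\|u-u^r\|+r\|\nabla u^r\|+r\|\partial_ru^r\|+r^2\|\nabla\partial_ru^r\|\le Cr^{1/2}N(r). \tag{5.3}$$

Also $\|u^r\|_\infty\le C$. For $x\in\partial\Omega$ define $g(x,\tau):=u^{r(\tau)}(x)$. Recall the trace inequality

$$\|v\|^2_{L^2(\partial\Omega)}\le C\big(r^{-1}\|v\|^2+r\|\nabla v\|^2\big),\qquad r\le1 .$$

Since $|d\tau|=\varepsilon\,dr/r$, it yields

$$\int_{\partial\Omega}\|g'(x,\cdot)\|^2dS\le C. \tag{5.4}$$

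We claim that

$$\mathcal H_\varepsilon(m_\varepsilon)=\mathcal H(m)+\int_{\partial\Omega}J(g(x,\cdot))\,dS+o(1), \tag{5.5}$$

where $J$ is computed with $n=n(x)$.

Let $z=r\sigma$ with $\sigma\in\mathbb S^2$. Put $w:=u-u^r$ and $I_\sigma(v):=\int_\Omega\partial_\sigma v\times v$. The mixed terms in $h_{u^r+w}(z)$ are

$$\int_{\Omega\cap(\Omega+z)}w(x)\times u^r(x-z)\,dx-\int_{\Omega\cap(\Omega-z)}w(x)\times u^r(x+z)\,dx .$$

The two domains differ by a set of measure at most $Cr$. Hence

$$|h_u(z)-h_{u^r}(z)|\le\|w\|^2+C\|w\|\big(r\|\nabla u^r\|+r^{1/2}\big).$$

Moreover,

$$r^{-1}h_{u^r}(z)=\int_0^1\int_{\Omega\cap(\Omega-z)}\partial_\sigma u^r(y+sz)\times u^r(y)\,dy\,ds .$$

This differs from $I_\sigma(u^r)$ by at most $C(r\|\nabla u^r\|^2+r^{1/2}\|\nabla u^r\|)$. By (5.3),

$$|r^{-1}h_u(r\sigma)-I_\sigma(u^r)|\le C\big(N(r)+N(r)^2\big). \tag{5.6}$$

For $\varepsilon\le r\le1$ the maps $u^r$ are bounded in $H^1$, and $\|u^r-u\|\le Cr$. So $I_\sigma(u^r)\to I_\sigma(m)$ uniformly in $\sigma$ as $r\to0$ with $\varepsilon\le r$. Also, $r^{-1}h_u(r\sigma)$ is uniformly bounded for $r\ge\varepsilon$.

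For $r<\varepsilon$, integration by parts gives

$$\partial_rI_\sigma(u^r)=\int_{\partial\Omega}(\sigma\cdot n)\,\partial_ru^r\times u^r\,dS+2\int_\Omega\partial_\sigma u^r\times\partial_ru^r .$$

The last term is bounded by $CN(r)^2/r$. By (5.2) and (5.6), uniformly in $\tau$ and $\sigma$,

$$\frac{h_u(r(\tau)\sigma)}{r(\tau)}=I_\sigma(m)+\int_0^\tau\int_{\partial\Omega}(\sigma\cdot n)\,g'\times g\,dS\,d\tau'+o(1).$$

Now integrate against $\nu_\varepsilon$ over $\{|z|>r(T)\}$. By Fubini's theorem, the boundary term becomes

$$\int_0^T\int_{\partial\Omega}\big(M_\varepsilon(\tau)-M_\varepsilon(T)\big)n\cdot(g'\times g)\,dS\,d\tau .$$

The part containing $M_\varepsilon(T)$ is at most $CT^{1/2}|M_\varepsilon(T)|$. It vanishes along a sequence $T\to\infty$, because $M_\varepsilon\in L^2$. Together with (N1)–(N2), this proves (5.5).

**Step 3. Comparison with slices.** On $\partial\Omega\times\mathbb S^2$ let $d\mu:=\pi^{-1}(\sigma\cdot n)_+\,d\sigma\,dS$. Its first marginal is $dS$. Put $f(x,\sigma,\tau):=u(x-r(\tau)\sigma)$. Then

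$$\int\|f-g\|^2d\mu\le C\varepsilon\int_{|z|<\varepsilon}\|u(\cdot-z)-u^{|z|}\|^2_{L^2(\partial\Omega)}\frac{dz}{|z|^3}\le C\varepsilon^2. \tag{5.7}$$

To prove the last inequality, consider a shell $r/2<|z|<r$ and split the difference as

$$(u-u^r)(\cdot-z)+\big(u^r(\cdot-z)-u^{|z|}\big).$$

A ball of radius $r$ meets $\partial\Omega$ in area at most $Cr^2$. So the first part contributes at most $Cr^{-1}\|u-u^r\|^2\le CN(r)^2$ to the $z$-integral. The second part contributes at most $CN(r)^2$, by (5.3) and the trace inequality. Sum over dyadic shells using (5.2), noting that $N$ takes comparable values at comparable radii.

**Step 4. Liminf inequality.** By Theorem 2.1(i) and (3.11), it suffices to consider sequences as in Step 2. Let

$$Z_\varepsilon:=\{(x,\sigma):\sigma\cdot n(x)>0\text{ and }x-s\sigma\in\Omega\text{ for }0<s<2\varepsilon\}.$$

Since $\partial\Omega$ is differentiable almost everywhere, $\mu(Z_\varepsilon^c)\to0$. For $(x,\sigma)\in Z_\varepsilon$, the segments $\{x-s\sigma:0<s<\varepsilon\}$ that lie on a common line are disjoint. By polar coordinates and the area formula, pairs of points on a common segment contribute to $\mathcal F_\varepsilon(m_\varepsilon)$ the amount

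$$\mathcal F^\partial_\varepsilon:=\frac1{4\varepsilon}\int_{Z_\varepsilon}\int_0^\varepsilon\!\!\int_0^\varepsilon\frac{|u(x-s\sigma)-u(x-s'\sigma)|^2}{|s-s'|^2}\,ds\,ds'\,d\mu .$$

The measure $d\varpi:=\frac3{\pi^2}\frac{t^2}{4\sinh^2(t/2)}dt$ is a probability measure on $(0,\infty)$. Define

$$\bar f(\tau):=\int_0^1\!\!\int f(\tau+\varepsilon t\alpha)\,d\varpi(t)\,d\alpha .$$

The substitution $s=r(\tau)$, $s'=r(\tau')$ and Jensen's inequality give

$$\mathcal F_\varepsilon^\partial=\frac{\pi^2}6\int_{Z_\varepsilon}\int\Big\|\frac{f(\cdot+\varepsilon t)-f}{\varepsilon t}\Big\|^2d\varpi\,d\mu\ \ge\ \frac{\pi^2}6\int_{Z_\varepsilon}\|\bar f'\|^2d\mu .$$

Also $\|\bar f-g\|\le\|f-g\|+C\varepsilon\|g'\|$. By (5.4), (5.7) and Chebyshev's inequality, outside a set of $\mu$-measure $o(1)$ we have $(x,\sigma)\in Z_\varepsilon$ and

$$\|g'\|+\|\bar f'\|\le\varepsilon^{-1/8},\qquad\|f-g\|+\|\bar f-g\|\le\varepsilon^{7/8}.$$

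There $|f|=1$, so both $\bar f-g$ and $|\bar f|-1$ are uniformly $O(\varepsilon^{3/8})$. The path $\bar f/|\bar f|$ is therefore admissible. By (5.1) and the Lipschitz bound on $\psi_\varepsilon$,

$$\frac{\pi^2}6\|\bar f'\|^2+\gamma J(g)\ge\psi_\varepsilon(m(x),n(x))-C|g(x,0)-m(x)|-C\varepsilon^{1/8}.$$

By (5.4), the exceptional set contributes $o(1)$ to $\int J(g)\,d\mu$. By compactness of the trace, $g(\cdot,0)=u^\varepsilon\to m$ in $L^2(\partial\Omega)$.

Finally, let $\Omega'\Subset\Omega$ be smooth. For small $\varepsilon$, pairs in $\Omega'\times\Omega'$ are not counted in $\mathcal F_\varepsilon^\partial$. By (K2) they contribute at least $\frac13\int_{\Omega'}|\nabla m|^2-o(1)$. Adding (5.5) and letting $\Omega'\uparrow\Omega$ proves the lower bound.

**Step 5. A boundary weight.** For $x\in\Omega$ put

$$W_r(x):=\frac{\chi_{\{d<r\}}(x)}{2\pi}\int_{\Omega\cap\{d>r\}}\frac{\log(d(y)/d(x))}{|x-y|^4}\,dy .$$

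We claim that $W_r\,dx$ converges weakly to $\frac{\pi^2}6\,dS$ as $r\to0$.

In a boundary chart with inward vertical direction $e$, write $x=x'+r\alpha e$ with $x'\in\partial\Omega$. Then $dx=r|e\cdot n|\,d\alpha\,dS$, and $\alpha\mapsto d(x)/r$ is uniformly bi-Lipschitz. If $\partial\Omega$ is differentiable at $x'$, then $d(x)/r\to s:=\alpha|e\cdot n(x')|$. Rescaling $y$ gives, for $s\neq1$,

$$rW_r(x)\longrightarrow\frac{\chi_{(0,1)}(s)}2\int_1^\infty\frac{\log(s'/s)}{(s'-s)^2}\,ds' .$$

The integral of this limit over $s$ is $\frac12\int_0^\infty\frac{t^2\,dt}{4\sinh^2(t/2)}=\frac{\pi^2}6$.

Finally, for $t=d(x)/r<1$, the inequality $d(y)\le d(x)+|x-y|$ gives

$$rW_r(x)\le2\int_{1-t}^\infty\frac{\log(1+\varrho/t)}{\varrho^2}\,d\varrho\le C\big(1+|\log t|+|\log(1-t)|\big).$$

This provides uniform integrability and proves the claim.

**Step 6. Limsup inequality.** Fix $m\in H^1(\Omega;\mathbb S^2)$ and $\eta\in(0,1)$. Choose finitely many disjoint compact sets $\Sigma_i\subset\partial\Omega$ that cover $\partial\Omega$ up to area $\eta$, and on which $|m-p_i|+|n-n_i|<\eta$ for some $p_i,n_i\in\mathbb S^2$. Choose smooth cutoffs $0\le\zeta_i\le1$ with disjoint supports and $\zeta_i=1$ on $\Sigma_i$.

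For each $\varepsilon$, choose smooth, eventually constant paths $g_i$ that are optimal for $\psi_\varepsilon(p_i,n_i)$ up to $\eta$. Let $Q(x,\tau)$ be the rotation with $Q(x,0)=I$ and angular velocity

$$\omega(x,\tau):=\sum_i\zeta_i(x)\,g_i(\tau)\times g_i'(\tau).$$

Since $\|g_i'\|\le C$, we have $|\nabla_xQ|\le C_\eta\sqrt\tau$. Define

$$m_\varepsilon(x):=Q(x,\tau_x)m(x),\qquad\tau_x:=\varepsilon\log^+(\varepsilon/d(x)).$$

Then $m_\varepsilon\in H^1(\Omega;\mathbb S^2)$, and $m_\varepsilon=m$ on $\{d\ge\varepsilon\}$.

Pairs in $\{d\ge\varepsilon\}$ contribute at most $\mathcal F_\varepsilon(m)$ to $\mathcal F_\varepsilon(m_\varepsilon)$. For the other pairs, ordered so that $d(x)\le d(y)$,

$$|m_\varepsilon(x)-m_\varepsilon(y)|\le\int_{\tau_y}^{\tau_x}|\omega(x,\tau)|\,d\tau+C_\eta\sqrt{\tau_y}\,|x-y|+|m(x)-m(y)| .$$

The last two terms have energy at most $C_\eta\int_\Omega\tau_y\,dy+C\int_{\{d<2\varepsilon\}}|\nabla\tilde m|^2=o(1)$. The square of the first term is at most

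$$\varepsilon\log\frac{d(y)}{d(x)}\int_{\tau_y}^{\tau_x}|\omega(x,\tau)|^2d\tau .$$

So its energy is at most $\sum_i\int_0^\infty|g_i'|^2\int_\Omega\zeta_i^2W_{r(\tau)}\,dx\,d\tau$. As $r(\tau)\le\varepsilon$, Step 5 gives

$$\mathcal F_\varepsilon(m_\varepsilon)\le\frac13\int_\Omega|\nabla m|^2+\frac{\pi^2}6\int_{\partial\Omega}\|\omega(x,\cdot)\|^2dS+o(1). \tag{5.8}$$

Steps 2 and 3 now apply to $m_\varepsilon$. Put $g^*(x,\tau):=Q(x,\tau)m(x)$ for $x\in\partial\Omega$. For $\mu$-a.e. $(x,\sigma)$ and small $r$ we have $x-r\sigma\in\Omega$ and

$$cr\le d(x-r\sigma)\le r,\qquad|m(x-r\sigma)-m(x)|\le C\sqrt r ,$$

with constants depending on $(x,\sigma)$. The second bound holds because almost every slice of $m$ is in $H^1$ and attains the trace of $m$.

It follows that $|\tau_{x-r(\tau)\sigma}-\tau|\le C\varepsilon$, and then that $\|f-g^*\|\le C(x,\sigma,\eta)\varepsilon$ for small $\varepsilon$. By (5.1), (5.4) and (5.7), $J(g)-J(g^*)\to0$ in measure. This difference is bounded in $L^2(\partial\Omega)$, so its integral tends to zero. From (5.5) and (5.8),

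$$\mathcal E^\gamma_\varepsilon(m_\varepsilon)\le\mathcal E^\gamma(m)+\int_{\partial\Omega}\Big(\frac{\pi^2}6\|\omega(x,\cdot)\|^2+\gamma J(g^*)\Big)dS+o(1).$$

The integrand is bounded independently of $\eta$ and $\varepsilon$. On $\Sigma_i$ we have $|\omega|=|g_i'|$ and $Qp_i=g_i$, so by Step 1 the integrand is at most $\psi_\varepsilon(m,n)+C\eta$ there. Hence the upper Γ-limit at $m$ is at most

$$\mathcal E^\gamma(m)+\int_{\partial\Omega}\psi(m,n)\,dS+C\eta .$$

Letting $\eta\to0$ completes the proof. ∎
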